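\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{shuffle}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{thm}{section}
\numberwithin{cor}{section}
\numberwithin{prop}{section}
\def\sh{\shuffle}
\def\la{\lambda}
\def\La{\Lambda}
\def\al{\alpha}
\def\be{\beta}
\def\ep{\epsilon}
\def\zt{\zeta}
\def\De{\Delta}
\def\rDe{\tilde\Delta}
\def\Si{\Sigma}
\def\op{\diamond}
\def\Q{\mathbb Q}
\def\kA{k\langle A\rangle}
\def\id{\operatorname{id}}
\begin{document}
\title{Quasi-shuffle products via geometric series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A formal power series $f$ without constant term induces a linear map
$\Psi_f$ on any quasi-shuffle algebra.  Hoffman and Ihara based their
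treatment of these algebras on the law $\Psi_f\Psi_g=\Psi_{f\circ g}$.
This article proves the law in a few lines by evaluating both sides on a
geometric series with noncommuting coefficients.  The proof needs no
coalgebra theory, no duality, and no formula for the coefficients of
$f\circ g$.  The same device gives short proofs of all the other theorems
of Hoffman and Ihara's paper, and of Hoffman's exponential isomorphism.
\end{abstract}

\section{Introduction}
This article simplifies the foundations of the theory of quasi-shuffle
products as given by Hoffman and Ihara \cite{HI}.  That theory concerns
words in letters that can be merged by a commutative product $\op$.
The model is the family of multiple zeta values
\[
\zt(z_{i_1}\cdots z_{i_l})=\sum_{n_1>\dots>n_l\ge1}
\frac1{n_1^{i_1}\cdots n_l^{i_l}},\qquad i_1\ge2,
\]
for which $z_i\op z_j=z_{i+j}$.  If equalities are allowed among the
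$n_j$, the sum attached to a word $w$ becomes
$\zt^{\star}(w)=\zt(\Si(w))$, where $\Si$ merges adjacent letters in all
possible ways:
\[
\Si(abc)=abc+(a\op b)c+a(b\op c)+a\op b\op c .
\]
More generally, a series $f=c_1t+c_2t^2+\cdots$ defines a map $\Psi_f$ in
which each block of $i$ merged letters receives the weight $c_i$.
We take the main theorem of \cite{HI} to be the composition law
\cite[Theorem 3.1]{HI}
\begin{equation}
\label{law}
\Psi_f\Psi_g=\Psi_{f\circ g},
\end{equation}
which turns identities between such maps into identities between power
series.
\par
Several proofs of Eq.~(\ref{law}) are known.  The one in \cite{HI}, which
extends \cite[Lemma 2.4]{H}, rearranges a sum over pairs of integer
compositions; Bachmann's recent account \cite[\S2.3.5]{B} refers to this
calculation and omits it as tedious.  The shortest earlier proof known to
us is that of Foissy, Patras and Thibon \cite[Theorem 2.2]{FPT}.  They
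identify $\Psi_f$ as a coalgebra map, use the universal property of the
cofree conilpotent coalgebra to reduce Eq.~(\ref{law}) to its component of
length one, and match that component with the coefficients of $f\circ g$.
One can also work in the dual, where the transpose of $\Psi_f$ is a
substitution in noncommutative power series.  This is the viewpoint of
Ecalle's mould calculus.  For letters forming a semigroup, Ebrahimi-Fard,
Fauvet and Manchon \cite[\S2.1]{EFM} compose such substitutions by
regrouping a sum over factorizations of words; see also \cite{BNT,DET}.
\par
Our starting point is the formula
\begin{equation}
\label{key0}
\Psi_f\left(\frac1{1-z}\right)=\frac1{1-f_{\op}(z)},
\end{equation}
where $z$ is a combination of letters and $f_{\op}(z)$ is $f(z)$ computed
with the product $\op$.  For scalar coefficients this is
\cite[Theorem 5.1]{HI}, obtained there from the coalgebra structure.  In
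that form it does not determine $\Psi_f$, because $1/(1-z)$ involves only
symmetric combinations of words.  We observe that Eq.~(\ref{key0}) follows
from the distributive law alone, and so remains true when the coefficients
of $z$ do not commute.  Every word is then a coefficient of some
$1/(1-z)$, and Eq.~(\ref{law}) results from applying Eq.~(\ref{key0})
twice.  No coproduct or universal property enters, and neither
$\Psi_f\Psi_g$ nor $f\circ g$ is ever expanded.
\par
The ingredients have precedents.  Encoding a linear map by its value on
the generating series of all words is a standard technique
\cite[Ch.~1]{R}, and for that series Eq.~(\ref{key0}) expresses the
substitution property just mentioned.  The saving comes from stating it
for all $z$ at once, so that it applies again to its own right-hand side.
The connection between quasi-shuffles and formal group laws, used in \S4,
appears in \cite{BNT} and in Yamamoto's operadic extension of the maps
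$\Psi_f$ \cite{Y2}.  (We have not been able to compare our arguments with
the proofs in \cite{Y2}.)
\par
In \S2 we set up the geometric series, and in \S3 we prove
Eqs.~(\ref{key0}) and (\ref{law}).  A reader interested only in the main
theorem can stop there.  The later sections obtain the remaining six
theorems of \cite{HI} by the same method: \S4 treats the products and
their isomorphisms, \S5 the Hopf algebra structures, and \S6 an identity
for periodic words.  None of these proofs relies on an outside result.

\section{Geometric series}
Throughout, $k$ is a field containing $\Q$, $A$ is a set of letters, and
$\op$ is an associative and commutative product on the vector space $kA$
with basis $A$.  We write $\kA$ for the vector space with basis the words
in $A$, including the empty word $1$.  Juxtaposition denotes
concatenation.
\par
Let $\La$ be any associative $k$-algebra with unit, and $\la$ a central
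formal parameter.  For a vector space $V$ put $V_\La=(V\otimes\La)[[\la]]$,
and abbreviate $v\otimes\al$ to $v\al$.  Linear maps $L$ and bilinear maps
$\bullet$ extend termwise to these spaces by
\begin{equation}
\label{ext}
L(v\al\la^i)=L(v)\al\la^i,\qquad
v\al\la^i\bullet w\be\la^j=(v\bullet w)\,\al\be\,\la^{i+j},
\end{equation}
and associative products remain associative.  By a \emph{linear series} we
mean an element $z\in\la(kA)_\La$, for some $\La$.  Its \emph{geometric
series} is
\[
G(z)=\frac1{1-z}=1+z+z^2+\cdots\in\kA_\La .
\]
\begin{prop}
\label{detect}
Two linear maps on $\kA$ that agree on all geometric series are equal.
\end{prop}
\begin{proof}
Given a word $a_1\cdots a_n$, let $\La$ be the algebra of polynomials in
noncommuting variables $\xi_1,\dots,\xi_n$, and let
$z=\la(a_1\xi_1+\dots+a_n\xi_n)$.  For any linear map $L$, the coefficient
of $\xi_1\cdots\xi_n\la^n$ in $LG(z)$ is $L(a_1\cdots a_n)$.
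\end{proof}
If $z$ is a linear series and $f=\sum_{i\ge1}c_it^i\in tk[[t]]$, then
$f_{\op}(z)=\sum_{i\ge1}c_iz^{\op i}$ is again a linear series.
Substitution of $z$ for $t$ preserves products, since $\op$ is associative,
and it preserves formally convergent sums.  Thus, for $g\in tk[[t]]$,
\begin{equation}
\label{subst}
(f\circ g)_{\op}(z)=f_{\op}(g_{\op}(z)).
\end{equation}

\section{The composition law}
For $f=\sum_{i\ge1}c_it^i$, the linear map $\Psi_f:\kA\to\kA$ is defined by
$\Psi_f(1)=1$ and
\begin{equation}
\label{psi}
\Psi_f(a_1\cdots a_n)=\sum_{i_1+\dots+i_m=n}c_{i_1}\cdots c_{i_m}
(a_1\op\cdots\op a_{i_1})\cdots(a_{n-i_m+1}\op\cdots\op a_n)
\end{equation}
for letters $a_1,\dots,a_n$.  The sum runs over all ways of cutting the
word into consecutive blocks, of positive lengths $i_1,\dots,i_m$.  The
case $\La=k$ of the next result is \cite[Theorem 5.1]{HI}.
\begin{thm}
\label{key}
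If $f\in tk[[t]]$ and $z$ is a linear series, then
$\Psi_fG(z)=G(f_{\op}(z))$.
\end{thm}
\begin{proof}
For $n\ge1$ we have
\[
\Psi_f(z^n)=\sum_{i_1+\dots+i_m=n}
(c_{i_1}z^{\op i_1})\cdots(c_{i_m}z^{\op i_m}).
\]
Indeed, choose a term $a_j\al_j\la^{e_j}$ from the $j$th factor $z$ for
$j=1,\dots,n$.  This choice contributes to each side the corresponding
side of Eq.~(\ref{psi}), multiplied by
$\al_1\cdots\al_n\la^{e_1+\dots+e_n}$.  Summing over $n$ removes the
restriction on $i_1,\dots,i_m$, and gives
\[
\Psi_fG(z)=1+\sum_{m\ge1}\Bigl(\sum_{i\ge1}c_iz^{\op i}\Bigr)^m
=G(f_{\op}(z)).\qedhere
\]
\end{proof}
We can now prove the main theorem, \cite[Theorem 3.1]{HI}.
\begin{thm}
\label{main}
The identity $\Psi_f\Psi_g=\Psi_{f\circ g}$ holds for all $f,g\in tk[[t]]$.
\end{thm}
\begin{proof}
For every linear series $z$, Theorem \ref{key} and Eq.~(\ref{subst}) give
\[
\Psi_f\Psi_gG(z)=\Psi_fG(g_{\op}(z))=G(f_{\op}(g_{\op}(z)))
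=\Psi_{f\circ g}G(z).
\]
Now apply Proposition \ref{detect}.
\end{proof}
\begin{remark}
The series $f$ and $g$ need not be invertible.  We have used neither
division nor the commutativity of $\op$, so both theorems hold for any
associative $\op$, over any commutative ring $k$.
\end{remark}
Since $\Psi_t=\id$, the map $\Psi_f$ is invertible whenever $c_1\ne0$.
Following \cite{HI}, we write
\[
T=\Psi_{-t},\qquad \Si^r=\Psi_{\frac t{1-rt}},\qquad
\exp=\Psi_{e^t-1},\qquad H_p=\Psi_{(1+t)^p-1}
\]
for $r,p\in k$, and $\Si=\Si^1$.  Theorem \ref{main} shows that
$\Si^r\Si^s=\Si^{r+s}$.

\section{Products and isomorphisms}
For $s\in k$, let $*_s$ be the bilinear product on $\kA$ that has unit $1$
and satisfies
\begin{equation}
\label{rec}
aw*_sbv=a(w*_sbv)+b(aw*_sv)+s(a\op b)(w*_sv)
\end{equation}
for letters $a,b$ and words $w,v$.  The quasi-shuffle products $*$ and
$\star$ of \cite{HI,IKOO} are $*_1$ and $*_{-1}$, and the shuffle product
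$\sh$ is $*_0$.
\par
The \emph{coefficients} of a linear series $\sum_{a,i}a\al_{a,i}\la^i$ are
the elements $\al_{a,i}\in\La$.  Call two linear series over the same $\La$
\emph{independent} if every coefficient of one commutes with every
coefficient of the other.  Independent series commute under $\op$.
\par
Proposition \ref{detect} extends to identities that are linear in each of
several arguments: it is enough to check them on the geometric series of
pairwise independent linear series.  To see this, give each word its own
set of variables $\xi_i$ as before, and let variables from different sets
commute.  Taking the coefficient of the product of the monomials
$\xi_1\cdots\xi_n\la^n$ then replaces each geometric series by its word.
\par
The scalar case of the following formula is \cite[Cor.~5.4]{HI}.  For
related constructions with rational series and automata, see \cite{DFLL}
and \cite[\S5.3.2]{DEG}.
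\begin{prop}
\label{prod}
If $y$ and $z$ are independent linear series, then
\[
G(y)*_sG(z)=G(y+z+s\,y\op z).
\]
\end{prop}
\begin{proof}
Put $Y=G(y)=1+yY$ and $Z=G(z)=1+zZ$.  The coefficients of $z$ can be moved
past those of $y$, so Eq.~(\ref{rec}) gives
\[
yY*_szZ=y(Y*_szZ)+z(yY*_sZ)+s(y\op z)(Y*_sZ).
\]
Adding $1+yY+zZ$ to both sides, we get
\[
Y*_sZ=1+(y+z+s\,y\op z)(Y*_sZ),
\]
and it remains only to solve for $Y*_sZ$.
\end{proof}
The next statement contains \cite[Theorem 2.1]{HI}.
\begin{thm}
\label{alg}
Each product $*_s$ is commutative and associative.
\end{thm}
\begin{proof}
Let $x,y,z$ be pairwise independent.  Since $y\op z=z\op y$, Proposition
\ref{prod} gives $G(y)*_sG(z)=G(z)*_sG(y)$.  Each of $x,y,z$ is independent
of any sum of $\op$-products of the other two.  So the same proposition
shows that both bracketings of $G(x)*_sG(y)*_sG(z)$ equal
\[
G\bigl(x+y+z+s(x\op y+x\op z+y\op z)+s^2x\op y\op z\bigr).\qedhere
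\]
\end{proof}
\begin{thm}
\label{hom}
Let $r,s\in k$, and suppose that $f\in tk[[t]]$ satisfies
\begin{equation}
\label{fgl}
f(t_1+t_2+rt_1t_2)=f(t_1)+f(t_2)+sf(t_1)f(t_2)
\end{equation}
in $k[[t_1,t_2]]$.  Then $\Psi_f:(\kA,*_r)\to(\kA,*_s)$ is an algebra
homomorphism.
\end{thm}
\begin{proof}
Let $y,z$ be independent, so that $f_{\op}(y)$ and $f_{\op}(z)$ are also
independent.  By Theorem \ref{key} and Proposition \ref{prod},
\begin{align*}
\Psi_f(G(y)*_rG(z))&=G\bigl(f_{\op}(y+z+r\,y\op z)\bigr),\\
\Psi_fG(y)*_s\Psi_fG(z)&=
G\bigl(f_{\op}(y)+f_{\op}(z)+sf_{\op}(y)\op f_{\op}(z)\bigr).
\end{align*}
As $y$ and $z$ commute under $\op$, they may be substituted for $t_1$ and
$t_2$ in Eq.~(\ref{fgl}).  Hence the right-hand sides agree.
\end{proof}
In the following corollary, the first isomorphism is Hoffman's
\cite[Theorem 2.5]{H} (see also Newman and Radford \cite{NR}), the third is
\cite[Theorem 1]{IKOO}, and the fourth is \cite[Theorem 3.2]{HI}.
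\begin{cor}
The following are algebra isomorphisms, the last for $p\ne0$:
\begin{align*}
\exp&:(\kA,\sh)\to(\kA,*),& T&:(\kA,*)\to(\kA,\star),\\
\Si&:(\kA,\star)\to(\kA,*),& H_p&:(\kA,*)\to(\kA,*).
\end{align*}
\end{cor}
\begin{proof}
All four maps are invertible, and for $T$ Eq.~(\ref{fgl}) is clear.  In
the other cases $s=1$, and Eq.~(\ref{fgl}) asks that $F=1+f$ satisfy
$F(t_1+t_2+rt_1t_2)=F(t_1)F(t_2)$.  This holds for $F=e^t$,
$(1-t)^{-1}$ and $(1+t)^p$, with $r=0$, $-1$ and $1$ respectively.
\end{proof}

\section{Coproducts and antipodes}
Let $\De(w)=\sum_{uv=w}u\otimes v$ be the deconcatenation coproduct.  Its
counit $\ep$ takes the coefficient of the empty word; we also regard $\ep$
as a map into $k1\subset\kA$.  Extending the bilinear map $\otimes$ by
Eq.~(\ref{ext}), we have $\De(z^n)=\sum_{i+j=n}z^i\otimes z^j$ for every
linear series $z$, and therefore
\begin{equation}
\label{group}
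\De G(z)=G(z)\otimes G(z),\qquad \ep G(z)=1 .
\end{equation}
\par
As in \cite{HI}, put $(L_1\odot L_2)(w)=\sum_{uv=w}L_1(u)L_2(v)$ for linear
maps $L_1,L_2$ from $\kA$ to itself.  For $f=\sum_{i\ge1}c_it^i$, put
$C_f(1)=0$ and $C_f(a_1\cdots a_n)=c_na_1\op\cdots\op a_n$.  We first
recover \cite[Theorem 4.1]{HI}.
\begin{thm}
Each $\Psi_f$ is a coalgebra map, and is the inverse of $\ep-C_f$ under
$\odot$.
\end{thm}
\begin{proof}
By Theorem \ref{key} and Eq.~(\ref{group}), both $\De\Psi_f$ and
$(\Psi_f\otimes\Psi_f)\De$ send $G(z)$ to
$G(f_{\op}(z))\otimes G(f_{\op}(z))$, and $\ep\Psi_f$ sends it to $1$.
Eq.~(\ref{group}) also shows that $L_1\odot L_2$ sends $G(z)$ to the
concatenation of $L_1G(z)$ and $L_2G(z)$.  The second assertion follows,
because $(\ep-C_f)G(z)=1-f_{\op}(z)$ is the inverse of $\Psi_fG(z)$.
\end{proof}
Let $R$ be the linear map that reverses words.  Since $\op$ is commutative,
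Eq.~(\ref{psi}) shows that $R$ commutes with every $\Psi_f$.  The cases
$s=\pm1$ of the next result form \cite[Theorem 4.2]{HI}.
\begin{thm}
For $s\in k$, $(\kA,*_s,\De)$ is a Hopf algebra with antipode
$S=\Psi_gR$, where $g=-t/(1+st)$.  In particular, the antipodes for $*$ and
$\star$ are $\Si TR$ and $T\Si R$.
\end{thm}
\begin{proof}
Let $Y$ and $Z$ be the geometric series of two independent linear series.
Then $Y*_sZ$ is also geometric, so $\ep(Y*_sZ)=1$ and
\[
\De(Y*_sZ)=(Y*_sZ)\otimes(Y*_sZ)=(Y\otimes Y)*_s(Z\otimes Z)
=\De Y*_s\De Z ,
\]
where the middle step uses independence.  Thus we have a bialgebra.  In its
convolution algebra $\id$ is invertible, because the $n$th power of
$\ep-\id$ vanishes on words of length less than $n$.  So it suffices to
show that $S$ is a left inverse of $\id$, that is, $SG(z)*_sG(z)=1$ for
every linear series $z$.  Put $y=g_{\op}(z)$, so that $SG(z)=RG(y)$ and
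$y+z+s\,y\op z=0$.
\par
The series $y$ and $z$ need not be independent, so we pass to the algebra
$\La^{\rm op}\otimes\La$, where $\La^{\rm op}$ is $\La$ with the opposite
product.  Form $y'$ from $y$ by replacing each coefficient $\al$ with
$\al\otimes1$, and $z'$ from $z$ by replacing each coefficient $\be$ with
$1\otimes\be$.  Then $y'$ and $z'$ are independent.  Let
$\mu:\La^{\rm op}\otimes\La\to\La$ be the linear map
$\al\otimes\be\mapsto\al\be$, applied termwise to series.  In $G(y)$,
reversing the order of the coefficients has the same effect as reversing
the order of the letters.  Hence
\[
RG(y)*_sG(z)=\mu\bigl(G(y')*_sG(z')\bigr)=\mu G(x),\qquad
x=y'+z'+s\,y'\op z' .
\]
Now $\mu(x)=y+z+s\,y\op z=0$, so the coefficients of $x$ lie in the kernel
of $\mu$.  This kernel is a right ideal, since
$\mu(\gamma(\al\otimes\be))=\al\mu(\gamma)\be$.  It follows that
$\mu G(x)=\mu(1+xG(x))=1$, as required.  Finally, Theorem \ref{main} gives
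$\Psi_g=\Si T$ for $s=1$ and $\Psi_g=T\Si$ for $s=-1$.
\end{proof}
Extend $\op$ to an associative product on $\kA$ with unit $1$ by setting
$ua\op bv=u(a\op b)v$ for words $u,v$ and letters $a,b$.  Let
$\rDe(w)=\sum w_{(1)}\otimes w_{(2)}$ consist of the terms of $\De(w)$ in
which both words are nonempty; this coproduct is coassociative.  Here is
\cite[Theorem 4.3]{HI}.
\begin{thm}
The product $\op$ and coproduct $\rDe$ make $\kA$ an infinitesimal Hopf
algebra whose antipode is $-\Si^{-1}$.  That is, for all words $w,v$,
\begin{gather}
\label{inf1}
\rDe(w\op v)=\sum w_{(1)}\otimes(w_{(2)}\op v)
+\sum(w\op v_{(1)})\otimes v_{(2)},\\
\label{inf2}
\sum\Si^{-1}(w_{(1)})\op w_{(2)}=w-\Si^{-1}(w)
=\sum w_{(1)}\op\Si^{-1}(w_{(2)}).
\end{gather}
\end{thm}
\begin{proof}
A cut of $w\op v$ falls either inside $w$ or inside $v$, which proves
Eq.~(\ref{inf1}).  For Eq.~(\ref{inf2}), let $Z=G(z)$, so that
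$\rDe Z=(Z-1)\otimes(Z-1)$.  By Theorem \ref{key} applied to $t/(1+t)$,
the series $Y=\Si^{-1}Z$ is $G(y)$ with $y\op z=z\op y=z-y$.  Therefore
\[
(Y-1)\op(Z-1)=Yy\op zZ=Y(z-y)Z=Y(Z-1)-(Y-1)Z=Z-Y,
\]
and in the same way $(Z-1)\op(Y-1)=Z(z-y)Y=Z-Y$.  These are the two
equalities in (\ref{inf2}) with $Z$ in place of $w$.
\end{proof}

\section{Applications}
\subsection{Periodic words}
One theorem of \cite{HI} remains, an identity for the powers of a word
$ab$ that is proved there by comparing coefficients in a shuffle product.
With matrix coefficients it becomes a factorization of power series, and
the period can be any word.
\begin{thm}
\label{per}
Let $w=a_1\cdots a_n$ be a nonempty word, and put
$\bar w=a_1\op\cdots\op a_n$.  If $f,g,h\in tk[[t]]$ satisfy
$1+f(t)=(1+g(t))(1+h(t^n))$, then
\[
\Psi_f\left(\frac1{1-\la w}\right)=\Psi_g\left(\frac1{1-\la w}\right)*
\Psi_h\left(\frac1{1-\la\bar w}\right).
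\]
\end{thm}
\begin{proof}
Let $\La$ be the algebra of $n\times n$ matrices over $k$, with matrix
units $E_{i,j}$, and take
\[
z=\la(a_1E_{1,2}+\dots+a_{n-1}E_{n-1,n}+a_nE_{n,1}).
\]
The $(1,1)$ entry of $G(z)$ is $1/(1-\la^nw)$.  Since $\op$ is commutative,
$z^{\op n}$ is $\la^n\bar w$ times the identity matrix.  So
$x=h_{\op}(z^{\op n})$ has central coefficients, and is independent of
$y=g_{\op}(z)$.  By hypothesis $f_{\op}(z)=y+x+y\op x$.  Theorem \ref{key}
and Proposition \ref{prod} now give
\[
\Psi_fG(z)=G(y)*G(x)=\Psi_gG(z)*\Psi_hG(z^{\op n}).
\]
Take the $(1,1)$ entry and replace $\la^n$ by $\la$.
\end{proof}
The following special case is \cite[Theorem 5.2]{HI}, which goes back to
\cite[Prop.~4]{IKOO}.
\begin{cor}
If $a$ and $b$ are letters, then
\[
\Si\left(\frac1{1-\la ab}\right)=\frac1{1-\la ab}*
\Si\left(\frac1{1-\la a\op b}\right).
\]
\end{cor}
\begin{proof}
Apply Theorem \ref{per} to $(1-t)^{-1}=(1+t)(1-t^2)^{-1}$.
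\end{proof}

\subsection{Interpolated multiple zeta values}
Take $k=\mathbb R$, $A=\{z_1,z_2,\dots\}$ and $z_i\op z_j=z_{i+j}$.  We use
the standard fact that $\zt(w*v)=\zt(w)\zt(v)$ for words $w,v$ not
beginning with $z_1$, where $\zt(1)=1$ \cite[\S6.1]{HI}.  Yamamoto's
interpolated values \cite{Y1} are $\zt^r(w)=\zt(\Si^r(w))$.  The
factorization
\[
1+\frac t{1-rt}=\frac{1+t+r(1-r)t^2}{1-r^2t^2}
\]
and Theorem \ref{per} give, for $i\ge2$ and $j\ge1$,
\[
\frac{\sum_{n\ge0}\zt^r((z_iz_j)^n)\la^n}
{\sum_{n\ge0}\zt^{\star}(z_{i+j}^n)r^{2n}\la^n}
=\zt\Psi_{t+r(1-r)t^2}\left(\frac1{1-\la z_iz_j}\right).
\]
So the quotient on the left is unchanged when $r$ is replaced by $1-r$.
Comparing $r=1$ with $r=0$ recovers the relation between
$\zt^{\star}((z_iz_j)^n)$ and $\zt((z_iz_j)^n)$ used in
\cite[\S6.1]{HI}.

\end{document}
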